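\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inv}{^{-1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\res}{\upharpoonright}
\newcommand{\out}{\operatorname{out}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ori}{\mathfrak{o}}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hnu}{\hat\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\medskip\noindent\emph{Claim #1:}}

\title{Rounding Fractional Orientations of Borel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for any Borel graph and any Borel probability measure, the measurable orientation number is the ceiling of its fractional relaxation, except that it can be larger by one when the relaxation is an integer. This removes the degree bound and the invariance hypothesis from a theorem of Thornton, and it gives the optimal dependence on the Radon--Nikodym cocycle. In fact a fractional orientation can be rounded as soon as each component of its support has one vertex with spare capacity. If the support is strongly ergodic, no spare capacity is needed. Finally, we show that the exceptional case has no Borel description: for $k\geq2$, having a measurable balanced orientation is a $\mathbf{\Sigma}^1_1$-complete property of $2k$-regular p.m.p.~graphs.
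\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic Definitions and Background}

How far can the least outdegree of a measurable orientation be from the value predicted by linear programming?

\begin{dfn}
Let $G$ be a Borel graph on a standard Borel space $X$. A \textbf{fractional orientation} of $G$ is a Borel function $f:G\to[0,1]$ with $f(x,y)+f(y,x)=1$. Its \textbf{support} is the graph $G_f=\{0<f<1\}$, and its outdegree is $\out_f(x)=\sum_y f(x,y)$. It is a fractional \textbf{$k$-orientation} if $\out_f\leq k$, where $k$ is a number or a Borel function on $X$. Borel orientations are the fractional orientations with values in $\{0,1\}$.

Let $\mu$ be a Borel probability measure on $X$. A \textbf{measurable $k$-orientation} is a Borel $k$-orientation of $G\res A$ for some conull Borel set $A$. We write $\ori_\mu(G)$ for the least cardinal $k$ for which there is one. We write $\ori^*_\mu(G)$ for the infimum of the real numbers $k$ such that some conull restriction of $G$ has a fractional $k$-orientation.
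\end{dfn}

For a finite graph with counting measure, $\ori^*_\mu(G)$ is the largest ratio of edges to vertices in a subgraph, and $\ori_\mu(G)$ is its ceiling \cite{Hakimi}. Thornton introduced $\ori_\mu$ and compared it with the density
\[\alpha_\mu(G)=\sup_{\mu(A)>0}\cost(G\res A),\qquad \cost(G\res A)=\frac1{2\mu(A)}\int_A|G_x\cap A|\,d\mu.\]

\begin{thm}[{\cite[Theorem 2.4]{Thornton}}]\label{thm:thornton}
Let $G$ have bounded degree and let $k\in\N$. There is a Borel orientation of $G$ which has outdegree at most $k$ almost everywhere for each quasi-invariant $\mu$ with $k>R^2\alpha_\mu(G)$. Here $R$ is the essential supremum of the Radon--Nikodym cocycle of $\mu$.
\end{thm}

So $\ori_\mu(G)\leq\lfloor\alpha_\mu(G)\rfloor+1$ for probability measure preserving (p.m.p.) graphs of bounded degree. The proof adapts the augmenting path argument of Lyons and Nazarov \cite{LN}. B\'erczi, Imolay, and Schweitzer \cite{BIS} have since extended that argument to measurable matroids satisfying a rank-expansion condition.

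Outside the p.m.p.~setting, the closest earlier result is due to Bernshteyn, Bowen, and Weilacher \cite[Theorem 1.4]{BBW}. Suppose a locally finite Borel multigraph has a bipartition $(A,B)$ with degrees at least $a$ on $A$ and at most $b<a$ on $B$. They show that, for any measure, some Borel matching covers almost all of $A$. This gives $\ori_\mu(G)\leq\lfloor\Delta/2\rfloor+1$ when $G$ has maximum degree $\Delta$. By using multiple edges one can also deduce from it that a fractional $(k-\eps)$-orientation of a \emph{bounded degree} graph can be rounded to a measurable $k$-orientation.

Without slack, rounding can fail. For each $k\geq1$ there are $2k$-regular p.m.p.~graphs with no measurable $k$-orientation \cite{BHT1}, even acyclic ones \cite{Kun}. It succeeds for regular p.m.p.~graphs which are expansive \cite[Theorem 2.8]{Thornton}, or hyperfinite and one-ended \cite{BKS}.

\subsection{Statement of Results}

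Our main theorem makes no assumption on the degrees or on the measure.

\begin{thm}[See Corollary \ref{cor:main} and Proposition \ref{prop:dual}]\label{thm:intro1}
For any Borel graph $G$ and Borel probability measure $\mu$ with $\ori^*_\mu(G)<\infty$,
\[\lceil\ori_\mu^*(G)\rceil\leq\ori_\mu(G)\leq\lfloor\ori^*_\mu(G)\rfloor+1.\]
If $G$ is locally countable and $\mu$ is quasi-invariant with cocycle $\rho$, then
\[\ori^*_\mu(G)=\sup\Big\{\frac12\int\sum_{y\in G_x}\min\big(p(x),\rho(x,y)p(y)\big)\,d\mu(x):\ p\geq0,\ \int p\,d\mu=1\Big\}.\]
\end{thm}

In the p.m.p.~case the supremum is $\alpha_\mu(G)$. We also show that Theorem \ref{thm:thornton} holds for all locally countable graphs with $R^2$ replaced by $2R/(1+R)$, which is never more than $2$ (see Theorem \ref{thm:uniform}). This constant is optimal for every $R$ (see Proposition \ref{prop:sharp}).

Theorem \ref{thm:intro1} determines $\ori_\mu(G)$ unless $\ori^*_\mu(G)$ is an integer. The next theorem covers much of that critical case, and it is new even for bounded degree p.m.p.~graphs.

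\begin{thm}[See Theorems \ref{thm:slack} and \ref{thm:strong}]\label{thm:intro2}
Let $k:X\to\N$ be Borel and let $f$ be a fractional $k$-orientation of a Borel graph $G$. Suppose that either
\begin{enumerate}
\item $\mu$-almost every vertex is connected in $G_f$ to a vertex $x$ with $\out_f(x)<k(x)$, or
\item $\mu$ is $G_f$-quasi-invariant and $G_f$ is strongly ergodic.
\end{enumerate}
Then $G$ has a measurable $k$-orientation.
\end{thm}

In the third section we translate this to matchings. Part (1) gives a Hall theorem for locally countable graphs which contains the matching theorem of \cite{BBW} quoted above. Part (2) gives perfect matchings in strongly ergodic regular bipartite graphs, with neither spectral gap nor an invariant measure.

One would like to finish with a criterion that decides the critical case in general. In the last section we show that no Borel criterion can do this.

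\begin{thm}[See Theorem \ref{thm:complete}]
For every $k\geq2$, the property $\ori_\mu(G)=k$ is $\mathbf\Sigma^1_1$-complete for $2k$-regular p.m.p.~graphs.
\end{thm}

The positive results all come from a Borel version of Bertsekas's auction algorithm for the finite assignment problem \cite{Bertsekas}. Prices only go up, so the algorithm converges wherever they stay finite, and a fractional orientation bounds them. We convert prices at different vertices using the cocycle; cocycle weights were used for augmenting chains by Greb\'ik \cite{Grebik}. The complexity result builds on the method for eliminating circulations due to Kun \cite{Kun} and Kun and T\'oth \cite{KT}.

\subsection{Notation}

A graph is a symmetric irreflexive set $G\subseteq X^2$, and we call its elements arcs. For $S\subseteq G$, put $S_x=\{y:(x,y)\in S\}$ and $S\inv=\{(y,x):(x,y)\in S\}$. A partial orientation is a set $o\subseteq G$ disjoint from $o\inv$. We write $\out_o(x)=|o_x|$ and $U_o=G\sm(o\cup o\inv)$. All sets and functions are Borel. We use the Luzin--Novikov theorem freely, including the consequence that a locally countable Borel graph is a countable union of Borel matchings.

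Let $G$ be locally countable and let $\mu$ be a $\sigma$-finite quasi-invariant measure, so each null set lies in a null union of components. We discard such invariant null sets without comment. The measure on arcs is $\hmu(S)=\int|S_x|\,d\mu$. The cocycle $\rho:G\to(0,\infty)$ satisfies $\rho(x,y)\rho(y,x)=1$ and
\begin{equation}\label{eq:mtp}
\int_G h(x,y)\,d\hmu=\int_G h(y,x)\rho(x,y)\,d\hmu\qquad(h\geq0);
\end{equation}
see \cite{KM}. In integrals over arcs the variable is always $(x,y)$. We let $R\in[1,\infty]$ be the essential supremum of $\rho$, and set $\kappa=2R/(1+R)$, with $\kappa=2$ if $R=\infty$.

Any probability measure $\mu$ is absolutely continuous with respect to a quasi-invariant one. Take $\sum_{j\geq1}2^{-j}(\gamma_j)_*\mu$, where the $\gamma_j$ list a countable group of Borel automorphisms whose orbits are the components of $G$. This measure has the same invariant null sets as $\mu$.

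\section{Bounds via an Auction}

We begin by computing $\ori^*_\mu$. The argument is a standard use of duality; compare \cite{Lovasz}. In the next two propositions $G$ is locally countable, $\mu$ is a quasi-invariant probability measure, and $\beta$ is the supremum in Theorem \ref{thm:intro1}.

\begin{prop}\label{prop:dual}
We have $\ori^*_\mu(G)=\beta$. If $\beta$ is finite, then the infimum defining $\ori^*_\mu(G)$ is attained.
\end{prop}

\begin{proof}
For a fractional orientation $f$ and $p\geq0$, \eqref{eq:mtp} gives
\begin{align*}
\int p\,\out_f\,d\mu&=\frac12\int_G\big(f(x,y)p(x)+f(y,x)\rho(x,y)p(y)\big)\,d\hmu\\
&\geq\frac12\int_G\min\big(p(x),\rho(x,y)p(y)\big)\,d\hmu.
\end{align*}
So $\beta\leq\ori^*_\mu(G)$. Equality holds in the display if $f$ is an orientation all of whose arcs satisfy $p(x)\leq\rho(x,y)p(y)$, and such an orientation exists.

Suppose $\beta<\infty$, and write $G$ as an increasing union of bounded degree graphs $G_n$. The fractional orientations form a weak*-compact convex set $\mathcal K\subseteq L^\infty(\hmu)$. The map $f\mapsto\out_{f\res G_n}$ from $\mathcal K$ to $L^\infty(\mu)$ is affine and weak*-continuous. If its image missed $\{h:h\leq\beta\}$, the Hahn--Banach theorem would give $p\in L^1(\mu)$, necessarily nonnegative, with
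\[\int p\,\out_{f\res G_n}\,d\mu>\beta\int p\,d\mu\quad\text{for all }f\in\mathcal K.\]
This contradicts the equality case above, applied to $G_n$. So the compact sets $\{f\in\mathcal K:\out_{f\res G_n}\leq\beta\}$ are nonempty. They decrease, and any $f$ in their intersection has $\out_f\leq\beta$ almost everywhere.
\end{proof}

\begin{prop}
We have $\ori^*_\mu(G)\leq\kappa\,\alpha_\mu(G)$. If $G$ is p.m.p., then $\ori^*_\mu(G)=\alpha_\mu(G)$.
\end{prop}

\begin{proof}
Since $1/R\leq\rho\leq R$, we have $\max(1,\rho)\leq\frac\kappa2(1+\rho)$. So by \eqref{eq:mtp},
\begin{align*}
\frac12\int_G\min\big(p(x),\rho(x,y)p(y)\big)\,d\hmu&\leq\frac\kappa2\int_G\min(p(x),p(y))\,d\hmu\\
&=\frac\kappa2\int_0^\infty\hmu(G\res\{p>t\})\,dt\leq\kappa\,\alpha_\mu(G)\int p\,d\mu.
\end{align*}
In the p.m.p.~case $\kappa=1$, and taking $p=\mathbf 1_A/\mu(A)$ gives the reverse inequality.
\end{proof}

We now describe the auction. Each vertex $x$ has room for $k(x)$ outgoing arcs and charges a price for them. An unoriented edge goes to whichever endpoint is roughly cheaper. A vertex which becomes overfull raises its price until some edge is ready to leave.

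Formally, the input is a locally countable graph $G$, a function $k:X\to\N$, and the following data:
\begin{itemize}
\item functions $\sigma,w:G\to(0,\infty)$ with $\sigma(x,y)\sigma(y,x)=1$ and $w(x,y)=\sigma(x,y)w(y,x)$;
\item an orientation $g$, and a partial orientation $o_0\subseteq g$ with $\out_{o_0}\leq k$;
\item a ceiling $L\in(0,\infty]$;
\item matchings $M_n\subseteq G$, for $n\in\N$, such that each edge lies in infinitely many of them.
\end{itemize}
Unless we say otherwise, $g$ is arbitrary, $o_0=\emptyset$, and $L=\infty$. Let $\theta=3w$ on $g$ and $\theta=-w$ on $g\inv$. For $p:X\to[0,\infty)$ put
\[\nabla p(x,y)=p(x)-\sigma(x,y)p(y),\qquad m_p(x,y)=\theta(x,y)-\nabla p(x,y).\]
We call $m_p$ the margin. Since $m_p(x,y)+\sigma(x,y)m_p(y,x)=2w(x,y)$, every edge has a direction in which $m_p\geq w$.

Start with prices $p_0=0$. Given $o_n$ and $p_n$, stage $n$ has two steps.
\begin{enumerate}
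\item Each edge of $M_n\cap U_{o_n}$ which has an endpoint of price less than $L$ is given a direction $(x,y)$ with $m_{p_n}(x,y)\geq w(x,y)$. We say that it \emph{bids at $x$}.
\item Each vertex $x$ which now has $k(x)+1$ outgoing arcs picks one of them, $(x,z)$, with least margin $m_{p_n}(x,z)$. It makes this edge unoriented and sets $p_{n+1}(x)=p_n(x)+m_{p_n}(x,z)$.
\end{enumerate}
Other prices are unchanged, and ties are broken with a Borel linear order. The result is $o_{n+1}$ and $p_{n+1}$.

\begin{lem}\label{lem:auction}
The auction has the following properties.
\begin{enumerate}
\item Both $p_n$ and $\out_{o_n}$ are nondecreasing in $n$. Also $\out_{o_n}\leq k$, with equality wherever $p_n>0$.
\item $\nabla p_n\leq\theta$ on $o_n$.
\item If $L=\infty$, then $o_n$ converges to a $k$-orientation on every component where $p_\infty:=\lim_np_n$ is finite.
\item If $L<\infty$ and $\sigma=1$, then $o_n$ converges to a partial orientation $o_\infty$ with $\out_{o_\infty}\leq k$. Both endpoints of any edge in $U_{o_\infty}$ have $p_n\geq L$ for all large $n$.
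\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) and (2) by induction. They hold for $n=0$ because $\theta>0$ on $g$. After the first step of stage $n$, all arcs in use have nonnegative margin, so prices do not fall. The price at $x$ rises by the least margin of an arc out of $x$, and raising other prices only increases the margins of these arcs. This proves (2). A vertex gains at most one arc in a stage. It loses an arc or changes its price only when it has just reached outdegree $k(x)+1$. This proves (1).

Suppose $\{x,y\}$ bids at $x$ at stage $n$, and the arc $(x,y)$ is removed at stage $j\geq n$. Then
\[p_{j+1}(x)=\theta(x,y)+\sigma(x,y)p_j(y)\geq\theta(x,y)+\sigma(x,y)p_n(y)\geq p_n(x)+w(x,y).\]
So the price at $x$ rises by at least $w(x,y)$ between any two bids of this edge at $x$.

In case (3), it follows that each edge bids finitely often, so its state is eventually constant. It cannot stay unoriented, since it would then bid again. In case (4), a bid at $x$ at stage $n$ requires $p_n(x)\leq p_n(y)+2w(x,y)$, and hence $p_n(x)<L+2w(x,y)$. So again each edge bids finitely often. It stays unoriented only if both prices reach $L$.
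\end{proof}

Let $\mu$ be $\sigma$-finite and quasi-invariant, with $\hmu(G)>0$. A \emph{$\mu$-auction} is one with the following choices. We take $\sigma=\rho$. We take $w(x,y)=v(x,y)+\rho(x,y)v(y,x)$, where $v>0$ and $\int v\,d\hmu=1/2$. Then $\lambda:=w\hmu$ is a symmetric probability measure on $G$ equivalent to $\hmu$. Finally, by splitting each matching into countably many pieces, we arrange that the set $X_n$ of endpoints of $M_n$ has finite measure, that $k$ is bounded on $X_n$, and that $\rho$ and $w$ are bounded on $M_n$.

At stage $n$ the price at $x$ rises by at most the margin of the new arc $(x,y)\in M_n$, which is at most $3w(x,y)+\rho(x,y)p_n(y)$. So each $p_n$ is bounded and vanishes off $\bigcup_{j<n}X_j$. In particular $\int kp_n\,d\mu<\infty$.

The next estimate is the heart of the paper.

\begin{lem}\label{lem:key}
Let $f$ be a fractional $k$-orientation of $G$, and put $c(x,y)=\min(f(x,y),f(y,x))$. At every stage of any $\mu$-auction,
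\[\int(k-\out_f)\,p_n\,d\mu\leq3,\qquad\int_{U_{o_n}}f(x,y)p_n(x)\,d\hmu\leq3,\qquad\int_Gc\,|\nabla p_n|\,d\hmu\leq6.\]
\end{lem}

\begin{proof}
Write $p=p_n$, $o=o_n$, and $U=U_o$. By Lemma \ref{lem:auction}(1), $\int kp\,d\mu=\int_op(x)\,d\hmu$. Splitting $G$ into $U$, $o$, and $o\inv$, and applying \eqref{eq:mtp} to the last part, we get
\[\int p\,\out_f\,d\mu=\int_Uf(x,y)p(x)\,d\hmu+\int_o\big(p(x)-f(y,x)\nabla p(x,y)\big)\,d\hmu.\]
Both integrands on the right are nonnegative, and the left side is at most $\int kp\,d\mu<\infty$. So we may subtract:
\[\int(k-\out_f)\,p\,d\mu+\int_Uf(x,y)p(x)\,d\hmu=\int_of(y,x)\nabla p(x,y)\,d\hmu.\]
On $o$ we have $\nabla p\leq3w$, and therefore $\nabla p\leq6w-|\nabla p|$. Since $\lambda(o)\leq1/2$,
\[\int(k-\out_f)\,p\,d\mu+\int_Uf(x,y)p(x)\,d\hmu+\int_of(y,x)|\nabla p(x,y)|\,d\hmu\leq3.\]
This gives the first two bounds. By \eqref{eq:mtp}, the integral of $c|\nabla p|$ over $o\cup o\inv$ is at most twice the third term. On $U$ we have $c|\nabla p|\leq f(x,y)p(x)+f(y,x)\rho(x,y)p(y)$, whose integral over $U$ is twice the second term.
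\end{proof}

\begin{thm}\label{thm:slack}
Let $G$ be any Borel graph, $\mu$ a Borel probability measure, and $f$ a fractional $k$-orientation of $G$, where $k:X\to\N$. Suppose almost every vertex is connected in $G_f$ to a vertex where $\out_f<k$. Then $G$ has a measurable $k$-orientation.
\end{thm}

\begin{proof}
Since outdegrees are finite, $\{f>0\}$ has countable sections, so $G_f$ is locally countable. Keep the arcs with $f=1$, and subtract $|\{y:f(x,y)=1\}|$ from $k(x)$. This does not change $k-\out_f$, and it reduces the problem to the case $G=G_f$. We may also assume that $\mu$ is quasi-invariant and $\hmu(G)>0$.

Run a $\mu$-auction. By Lemma \ref{lem:key} and monotone convergence, $p_\infty$ is finite almost everywhere on $\{\out_f<k\}$. Since $c>0$, Lemma \ref{lem:key} and Fatou's lemma give $\liminf_n|\nabla p_n|<\infty$ on almost every arc. Such an arc cannot join a vertex with $p_\infty<\infty$ to one with $p_\infty=\infty$. So $p_\infty$ is finite on almost every component, and Lemma \ref{lem:auction}(3) applies.
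\end{proof}

\begin{cor}\label{cor:main}
If $\ori^*_\mu(G)<\infty$, then $\lceil\ori_\mu^*(G)\rceil\leq\ori_\mu(G)\leq\lfloor\ori^*_\mu(G)\rfloor+1$.
\end{cor}

\begin{proof}
The lower bound is immediate. If $k>\ori^*_\mu(G)$ is an integer, then some conull restriction of $G$ has a fractional orientation with $\out_f<k$ everywhere.
\end{proof}

The orientation above depends on $\mu$. If we ignore the cocycle when comparing prices, we get one orientation which serves many measures, as in Theorem \ref{thm:thornton}.

\begin{thm}\label{thm:uniform}
Let $G$ be locally countable and $k\in\N$. There is a Borel orientation $o$ of $G$ such that $\out_o\leq k$ holds $\mu$-almost everywhere whenever $\mu$ is a probability measure and either
\begin{enumerate}
\item $\mu$ is quasi-invariant and $k>\kappa\,\alpha_\mu(G)$, or
\item $\mu$ is invariant and $\cost(G\res A)<k$ for every $A$ of positive measure.
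\end{enumerate}
\end{thm}

Note that (2) allows $\alpha_\mu(G)=k$.

\begin{proof}
Run the auction with $\sigma=w=1$. Let $o$ be $\lim_no_n$ on the components where $p_\infty$ is finite, and $g$ elsewhere. We need to show that $B=\{p_\infty=\infty\}$ is null.

(1) Any partial orientation $o'$ of $G\res A$ satisfies
\[(1+1/R)\,\hmu(o')\leq\hmu(o')+\hmu({o'}\inv)\leq2\alpha_\mu(G)\mu(A),\]
so $\hmu(o')\leq\kappa\alpha_\mu(G)\mu(A)$. Fix $n$ and let $A_j=\{p_n>3j\}$. By Lemma \ref{lem:auction}, each vertex of $A_{j+1}$ has $k$ outgoing arcs in $o_n$, and they all end in $A_j$. Hence $k\mu(A_{j+1})\leq\kappa\alpha_\mu(G)\mu(A_j)$. Letting $n\to\infty$ gives $\mu(p_\infty>3j)\leq(\kappa\alpha_\mu(G)/k)^j$, which tends to $0$.

(2) Here $\hmu(G)<2k$ is finite. Each vertex of $B$ eventually has outdegree $k$, and by Lemma \ref{lem:auction}(2) each arc from $B$ to $X\sm B$ lies in only finitely many $o_n$. By dominated convergence,
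\[k\mu(B)=\lim_n\hmu\big(o_n\cap(B\times X)\big)\leq\tfrac12\hmu(G\res B).\]
So $B$ is null.
\end{proof}

We turn to fractional orientations with no slack at all. Let $G$ be locally countable, let $\mu$ be a quasi-invariant probability measure, and let $\lambda$ be a probability measure on $G$ equivalent to $\hmu$. Recall that $G$ is \textbf{strongly ergodic} if
\[\lambda\big(G\cap(A_j\times(X\sm A_j))\big)\to0\quad\text{implies}\quad\mu(A_j)\mu(X\sm A_j)\to0.\]
This does not depend on the choice of $\lambda$. For bounded degree p.m.p.~graphs it is strictly weaker than expansion \cite{Schmidt2}. We use it in the following standard form.

\begin{lem}\label{lem:const}
Let $G$ be strongly ergodic. For each $\eps>0$ there is $\delta>0$ such that, if $u:X\to\R$ satisfies $\lambda(|u(x)-u(y)|>\delta)\leq\delta$, then $\mu(|u-a|>\eps)\leq\eps$ for some $a\in\R$.
\end{lem}

\begin{proof}
Let $a$ be a median of $u$. If the conclusion fails then, changing signs if necessary, the sets $A_t=\{u>a+t\}$ for $0<t<\eps$ all have measure in $[\eps/2,1/2]$. The $\lambda$-measure of the set of arcs leaving $A_t$, averaged over $t$, is at most $\delta+\delta/\eps$. This is impossible for small $\delta$.
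\end{proof}

\begin{thm}\label{thm:strong}
Let $f$ be a fractional $k$-orientation of a Borel graph $G$, where $k:X\to\N$. Suppose $\mu$ is a $G_f$-quasi-invariant probability measure and $G_f$ is strongly ergodic. Then $G$ has a measurable $k$-orientation.
\end{thm}

\begin{proof}
As before we may assume $G=G_f$ and $\hmu(G)>0$. Then $c>0$, so the finite measure $\lambda$ is absolutely continuous with respect to $c\hmu$. By Lemma \ref{lem:key} and Markov's inequality,
\begin{equation}\label{eq:tight}
\lambda(|\nabla p_n|>t)\to0\quad\text{as }t\to\infty,\text{ uniformly in }n,\ o_0,\ g,\text{ and }L.
\end{equation}

\claim{1} Either $G$ has a measurable $k$-orientation, or there is an invariant $\sigma$-finite measure $\nu$ equivalent to $\mu$.

\medskip
Run a $\mu$-auction. As in the proof of Theorem \ref{thm:slack}, $\{p_\infty<\infty\}$ is invariant, so it is null or conull. If it is conull we have an orientation. Otherwise put $u_n=\log(1+p_n)$. By \eqref{eq:tight},
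\[1-\rho(x,y)e^{u_n(y)-u_n(x)}=\frac{\nabla p_n(x,y)+1-\rho(x,y)}{1+p_n(x)}\to0\]
in $\lambda$-measure. That is, $u_n(x)-u_n(y)\to\log\rho(x,y)$ in measure.

We now use the usual argument that strong ergodicity makes the coboundaries closed (compare \cite{Schmidt1}). By Lemma \ref{lem:const}, there is a subsequence such that $u_{n_{j+1}}-u_{n_j}$ is within $2^{-j}$ of a constant outside a set of measure at most $2^{-j}$. By Borel--Cantelli, there are constants $a_j$ such that $u_{n_j}-a_j$ converges almost everywhere to a finite function $u$. Then $u(x)-u(y)=\log\rho(x,y)$, so $\nu=e^u\mu$ is invariant. This proves the claim.

From now on we use $\nu$-auctions with $w$ and the $M_n$ fixed. Thus $\sigma=1$ and $\lambda=w\hnu$, and \eqref{eq:tight} holds for these auctions too. We take $L<\infty$, so $o_\infty$ exists. Lemma \ref{lem:auction}(4), the second bound in Lemma \ref{lem:key}, and Fatou's lemma give
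\begin{equation}\label{eq:small}
\hnu(U_{o_\infty})=2\int_{U_{o_\infty}}f\,d\hnu\leq6/L.
\end{equation}
So we can orient nearly all of the edges. The next claim says that a nearly complete orientation can be improved at little expense.

\claim{2} For each $\eps>0$ there is $\delta>0$ such that, if $\hnu(U_{o_0})\leq\delta$, then $\lambda(o_0\sm o_\infty)\leq\eps$ for every $g\supseteq o_0$ and every finite $L$.

\medskip
By Fatou's lemma it is enough to bound $\lambda(o_0\sm o_n)$ for each $n$. Write $p=p_n$ and $o=o_n$, and let $D=o_0\cap o\inv$ be the set of reversed arcs. Then
\[o_0\sm o=D\sqcup(o_0\cap U_o),\qquad o\sm o_0=D\inv\sqcup(o\cap U_{o_0}).\]
These sets have finite $\hnu$-measure, because stage $j$ adds and removes at most one arc at each vertex of $X_j$, and none elsewhere. Let $q\geq0$ be a bounded function. Since $\out_o\geq\out_{o_0}$, we have $\int_{o_0\sm o}q(x)\,d\hnu\leq\int_{o\sm o_0}q(x)\,d\hnu$. By invariance this gives
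\begin{equation}\label{eq:flux}
\int_D\big(q(x)-q(y)\big)\,d\hnu+\int_{o_0\cap U_o}q(x)\,d\hnu\leq\delta\sup q.
\end{equation}
Taking $q=1$ shows $\hnu(o_0\cap U_o)\leq\delta$. So $\lambda(o_0\cap U_o)\leq\eps/3$ if $\delta$ is small.

Choose $\eps'\in(0,1)$ so that the arcs meeting any set of $\mu$-measure at most $\eps'$ have $\lambda$-measure at most $\eps/3$. By \eqref{eq:tight}, Lemma \ref{lem:const} applies to $p/K$ and $\eps'$ for some large $K$ which does not depend on $n,o_0,g$, or $L$. So there is $a$ with $\mu(|p-a|>K)\leq\eps'$. Let
\[q=\min\big(\max(p-a+K,0),2K\big).\]
If $(x,y)\in D$, then $(y,x)\in o\cap g\inv$, so $p(x)-p(y)\geq w(x,y)$ by Lemma \ref{lem:auction}(2). Hence $q(x)-q(y)\geq0$ on $D$, and $q(x)-q(y)\geq w(x,y)$ on $D$ outside a set of $\lambda$-measure at most $\eps/3$. Now \eqref{eq:flux} gives $\lambda(D)\leq2K\delta+\eps/3$. Taking $\delta\leq\eps/(6K)$ proves the claim.

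Let $\delta_j\leq2^{-j}$ satisfy Claim 2 for $\eps=2^{-j}$. By \eqref{eq:small}, an auction started from $\emptyset$ with a high ceiling gives a partial orientation $o^0$ with $\hnu(U_{o^0})\leq\delta_0$. Given $o^j$, run an auction from $o^j$ with ceiling $6/\delta_{j+1}$, and call its limit $o^{j+1}$. Then
\[\out_{o^j}\leq k,\qquad\hnu(U_{o^j})\leq\delta_j,\qquad\lambda(o^j\sm o^{j+1})\leq2^{-j}.\]
By Borel--Cantelli, $o^j$ converges on almost every arc. The limit has outdegree at most $k$, and by Fatou's lemma it orients almost every edge.
\end{proof}

Taking $f=1/2$ gives the following extension of \cite[Theorem 2.8]{Thornton}.

\begin{cor}
If $G$ has degrees at most $d$ and is strongly ergodic for a quasi-invariant $\mu$, then $\ori_\mu(G)\leq\lceil d/2\rceil$. Equality holds if $G$ is also $d$-regular and p.m.p.
\end{cor}

\section{Examples}

Finite graphs already show that the constant $\kappa$ cannot be lowered.

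\begin{prop}\label{prop:sharp}
For each $R\in[1,\infty)$ and integer $a\geq1$, there are a finite graph $G$ and a measure $\mu$ whose cocycle has maximum $R$, such that $\kappa\,\alpha_\mu(G)<a=\ori_\mu(G)$.
\end{prop}

Since $a$ is arbitrary, no bound $\ori_\mu\leq\kappa'\alpha_\mu+C$ with $\kappa'<\kappa$ holds for this $R$.

\begin{proof}
Let $G=K_{a,b}$ with $b>a(a-1)$. It has more than $(a-1)(a+b)$ edges, so its orientation number is $a$. Give mass $1$ to each of the $a$ vertices on one side and mass $R$ to each of the others, and normalize. A set with $a'$ and $b'$ vertices on the two sides has cost
\[\frac{(1+R)a'b'}{2(a'+Rb')}<\frac a\kappa.\qedhere\]
\end{proof}

Allowing $k$ to vary makes matchings a special case of orientations.

\begin{cor}\label{cor:hall}
Let $G$ be a locally countable Borel graph with a Borel bipartition $(A,B)$. Suppose $\tau:G\cap(A\times B)\to[0,1]$ is Borel, and
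\[\sum_b\tau(a,b)=1\ \text{ for all }a\in A,\qquad\sum_a\tau(a,b)<1\ \text{ for all }b\in B.\]
Then, for any Borel probability measure $\mu$, some Borel matching covers almost all of $A$.
\end{cor}

\begin{proof}
We may assume $\mu$ is quasi-invariant. Let $s(b)=1-\sum_a\tau(a,b)$. For each $a$ choose $b_a$ with $\tau(a,b_a)>0$. Then choose a cofinite set of the other edges at $a$ with total weight at most $s(b_a)\tau(a,b_a)$, and move that weight to $(a,b_a)$. The new total at $b$ is at most $(1-s(b))(1+s(b))<1$. So, after deleting edges of weight $0$, we may assume that $0<\tau<1$ and that degrees in $A$ are finite.

Put $f(b,a)=\tau(a,b)$ and $f(a,b)=1-\tau(a,b)$. Put $k(b)=1$ and $k(a)=\deg(a)-1$. Then $f$ is a fractional $k$-orientation with $G_f=G$, and it has slack at every vertex of $B$. Theorem \ref{thm:slack} gives a $k$-orientation on an invariant conull set. In it, each $a\in A$ has an incoming arc and each $b\in B$ has at most one outgoing arc. Choose one incoming arc at each $a$.
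\end{proof}

For a locally finite multigraph, let $\tau(a,b)$ be the fraction of the edges at $a$ which go to $b$. We see that \cite[Theorem 1.4]{BBW} remains true if we only require that $A$ has no isolated vertices and that $\deg(a)>\deg(b)$ for \emph{adjacent} $a\in A$ and $b\in B$.

\begin{cor}
Let $G$ be a $d$-regular Borel graph with a Borel bipartition, where $2\leq d<\infty$. If $G$ is strongly ergodic for a quasi-invariant $\mu$, then it has a Borel perfect matching on an invariant conull set.
\end{cor}

\begin{proof}
Define $f$ and $k$ as above from $\tau=1/d$. Theorem \ref{thm:strong} gives a matching which covers almost all of $A$. By symmetry there is one which covers almost all of $B$. Apply the Borel Schr\"oder--Bernstein argument to the two.
\end{proof}

\section{Complexity}

For a $2k$-regular p.m.p.~graph we have $\ori^*_\mu(G)=k$, so $\ori_\mu(G)$ is $k$ or $k+1$. It is $k$ exactly when $G$ has a measurable balanced orientation, meaning one with indegree equal to outdegree almost everywhere.

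Call a family $(G_t,\mu_t)$, indexed by a standard Borel space, Borel if $\{(t,x,y):(x,y)\in G_t\}$ and $t\mapsto\mu_t$ are Borel. In a Borel family of $2k$-regular p.m.p.~graphs, the set of $t$ with $\ori_{\mu_t}(G_t)=k$ is $\mathbf\Sigma^1_1$. Indeed, an orientation is coded modulo null sets by a rapidly converging sequence from a fixed countable generating algebra, and being balanced is a Borel condition on $t$ and the code. Since the set of ill-founded trees on $\N$ is $\mathbf\Sigma^1_1$-complete \cite[27.1]{Kechris}, the next theorem shows that this upper bound is attained.

\begin{thm}\label{thm:complete}
Let $k\geq2$. There is a Borel family $(G_T,\mu_T)$ of $2k$-regular p.m.p.~graphs, indexed by the trees on $\N$, such that $\ori_{\mu_T}(G_T)=k$ if and only if $T$ is ill-founded.
\end{thm}

\begin{proof}
We first encode $T$ in a system of linear equations which has a $\pm1$-valued solution exactly when $T$ has a branch. We then build a graph whose circulations must satisfy these equations. As in \cite{Kun,KT}, each equation is enforced by adding a coordinate which serves as an approximate potential. The difference is that we have to keep an infinite-dimensional space of circulations and control its $\pm1$-valued members.

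We may assume $T$ contains all sequences of length at most $1$. List its nodes as $t_1,t_2,\dots$, with each node after its proper initial segments. For integers $N_n$ to be chosen below, let
\[Z=\prod_{n\geq1}\big(\{\pm1\}\times\{0,1\}\times\{1,\dots,N_n\}\big),\]
with coordinates $(\eta_n,\xi_n,h_n)$ and uniform product measure $\zeta$. Let $Z_n$ be the product of the first $n$ factors. We regard functions on $Z_n$ as functions on $Z$, and write $\E_n$ for conditional expectation onto them. Put
\[e_n=\eta_1\cdots\eta_n,\qquad\chi_n=\xi_n\prod_{t_m\subsetneq t_n}(1-\xi_m),\qquad\psi_n=e_n\chi_n.\]
The $e_n$ are independent uniform signs, independent of $\xi$. The function $\chi_n$ is the indicator of a set of measure $2^{-|t_n|-1}$. For $m\neq n$, the product $\chi_m\chi_n$ vanishes almost everywhere if and only if $t_m$ and $t_n$ are comparable.

For $n\geq1$, let $V_n\subseteq\R^{Z_n}$ be spanned by $\psi_1,\dots,\psi_n$ and all functions of the form $e_nu(\xi_1,\dots,\xi_n)$. Averaging over the signs shows that
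\begin{equation}\label{eq:proj}
\E_mV_n\subseteq\operatorname{span}(\psi_1,\dots,\psi_m)\subseteq V_m\qquad(m<n).
\end{equation}

\claim{1} If $T$ is ill-founded, there is an almost everywhere $\pm1$-valued function $\phi$ of $\eta$ and $\xi$ such that, for each $n$, fixing the coordinates after the $n$th always gives an element of $V_n$. Conversely, if $\phi:Z\to\{\pm1\}$ has $\E_n\phi\in V_n$ for all $n$, then $T$ is ill-founded.

\medskip
Given a branch, let $\phi$ be the sum of the $\psi_m$ with $t_m$ on the branch. The corresponding $\chi_m$ have disjoint supports and add up to $1$ almost everywhere, so $|\phi|=1$ almost everywhere. When the later coordinates are fixed, the terms with $m>n$ add up to a function $e_nu(\xi_1,\dots,\xi_n)$.

For the converse, \eqref{eq:proj} shows that $\E_m\phi=\E_m\E_{m+1}\phi$ is in the span of $\psi_1,\dots,\psi_m$. The $\psi_m$ are orthogonal, so $\phi=\sum_mc_m\psi_m$ in $L^2$. For $m\neq n$,
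\[0=\E[\phi^2e_me_n\mid\xi]=2c_mc_n\chi_m\chi_n.\]
So $\{t_m:c_m\neq0\}$ is a chain. The supports of the corresponding $\chi_m$ cover almost all of $Z$, whereas a finite chain covers measure less than $1$. So the chain is infinite. This proves the claim.

\medskip
Next we recursively choose functions $\omega_n:Z_{n-1}\to\Z$ and the numbers $N_n$. Each orthogonal complement $V_m^\perp\subseteq\R^{Z_m}$ has a basis of integer vectors, and $V_m^\perp\subseteq V_n^\perp$ for $m\leq n$ by \eqref{eq:proj}. So by bookkeeping we can arrange that $\omega_1=0$, that $\omega_n\in V_{n-1}^\perp$ for $n\geq2$, and that each member of each of these bases equals $\omega_n$ for infinitely many $n$. Once $\omega_n$ is chosen, put
\[D_n=\sum_{y\in Z_{n-1}}|\omega_n(y)|,\qquad N_n=2^n(1+D_n)^2N_{n-1},\]
where $N_0=1$. For $n\geq2$, $\omega_n$ is orthogonal to the $\pm1$-valued function $e_{n-1}$, so every $D_n$ is even. Also
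\begin{equation}\label{eq:growth}
D_n^2/N_n\leq2^{-n},\qquad\sum_{m>n}D_m/N_m\leq2^{-n}/N_n.
\end{equation}

Let $S:Z\to Z$ replace every $h_n$ by $h_n+\omega_n(z)$ modulo $N_n$. It induces a permutation of each $Z_n$, so it is a measure preserving bijection. Say that $z$ \emph{wraps at $n$} if $h_n+\omega_n(z)\notin\{1,\dots,N_n\}$. For each $y\in Z_{n-1}$, this happens for exactly $|\omega_n(y)|$ values of $h_n$. So it has probability at most $D_n/N_n$, and almost every $z$ wraps only finitely often. Let $\pi_n(z)$ consist of $\eta_n$, $\xi_n$, and all coordinates of $z$ with index greater than $n$.

We define a multigraph $H$, with loops allowed and with a reference direction on each edge. Its vertices are the points of $Z$ and the \emph{hubs} $(n,s,u)$, where $D_n>0$, $s=\pm1$, and $u$ is in the range of $\pi_n$. We call $n$ the level of the hub. For each $n$ and $s$, the hubs carry the measure $(\pi_n)_*\zeta/(|Z_{n-1}|N_n)$.

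Suppose $z$ wraps exactly at $n_1>\dots>n_r$. Let $s_i$ be the sign of $\omega_{n_i}(z)$, and let $u_i=\pi_{n_i}(Sz)$. The \emph{wire} of $z$ consists of the $r+1$ edges
\begin{gather*}
z\to(n_1,s_1,u_1),\\
(n_i,-s_i,u_i)\to(n_{i+1},s_{i+1},u_{i+1})\quad(1\leq i<r),\\
(n_r,-s_r,u_r)\to Sz.
\end{gather*}
If $r=0$, it is the single edge $z\to Sz$. The edges of $H$ are the edges of all the wires.

Fix $y\in Z_{n-1}$ and a value of $h_n$ which wraps. On the corresponding cylinder, $z\mapsto\pi_n(Sz)$ is a bijection onto the range of $\pi_n$, and it takes $\zeta$ to the hub measure. It follows that $H$ is measure preserving. It also follows that, after we discard an invariant null set, points of $Z$ have degree $2$ and hubs of level $n$ have degree $D_n$. The total measure of the edges is finite.

\claim{2} $H$ has a measurable balanced orientation if and only if $T$ is ill-founded.

\medskip
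We view an orientation as a function $\Phi$ from edges to $\{\pm1\}$, which compares it with the reference direction. Suppose $T$ is ill-founded and take $\phi$ from Claim 1. Let $\Phi=\phi(z)$ on the whole wire of $z$. This is balanced on $Z$ because $\phi\circ S=\phi$. The net flow into the hub $(n,s,u)$ is
\[s\sum_{y\in Z_{n-1}}\omega_n(y)\phi(y,u),\]
where $\phi(\cdot,u)$ is $\phi$ with the remaining $\eta$ and $\xi$ coordinates fixed as in $u$. This is $0$, since $\phi(\cdot,u)\in V_{n-1}$.

Conversely, let $\Phi$ be balanced, and let $\phi(z)$ be its value on the first edge of the wire of $z$. Fix $n$ and define a function $P$ from vertices to $[1,N_n]$ as follows. On $Z$ and on hubs of level less than $n$, it is the coordinate $h_n$. On the hubs $(n,+1,u)$ it is $N_n$. On all other hubs it is $1$. Let $I(z)$ be the sum of $\Phi(a\to b)(P(b)-P(a))$ over the edges $a\to b$ in the wire of $z$. Since $\Phi$ is balanced and $H$ preserves the measure, $\int I\,d\zeta=0$. We compare $I$ with $\phi\,\omega_n$.
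\begin{enumerate}
\item If $z$ does not wrap at any $m\geq n$, then $P$ changes only along the first edge, and $I(z)=\phi(z)\omega_n(z)$.
\item If $n_1=n$, then $P$ changes only along the first two edges, by at most $D_n$ each. So $|I(z)-\phi(z)\omega_n(z)|\leq3D_n$.
\item If $z$ wraps at exactly $j\geq1$ indices above $n$, then $P$ changes along at most $j+2$ edges. So $|I(z)-\phi(z)\omega_n(z)|\leq(j+3)N_n\leq4jN_n$.
\end{enumerate}
Integrating and using \eqref{eq:growth},
\[\Big|\int\phi\,\omega_n\,d\zeta\Big|\leq\frac{3D_n^2}{N_n}+4N_n\sum_{m>n}\frac{D_m}{N_m}\leq7\cdot2^{-n}.\]
Each basis vector of $V_m^\perp$ occurs as $\omega_n$ infinitely often, so it is orthogonal to $\phi$. Thus $\E_m\phi\in V_m$ for all $m$, and $T$ is ill-founded by Claim 1. This proves Claim 2.

\medskip
It remains to make $H$ simple and $2k$-regular. Replace each hub of degree $D$ by a sorting network on $D$ tracks with at most $D^2$ comparators, such as bubble sort. Each comparator is a vertex of degree $4$. The inputs are the $D$ edge ends at the hub, and output $i$ is joined to output $D+1-i$. Any balanced assignment of signs to the inputs extends to a balanced orientation of the network: let the comparators sort the signs, so that joined outputs have opposite signs. Conversely, a balanced orientation of the network is balanced on its inputs, because the net flow into a finite set is zero.

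Next subdivide every edge twice, which gives a simple graph with degrees $2$ and $4$. Finally, to each vertex $v$ of degree $2j$ attach $k-j$ copies of $K_{2k+1}$ minus an edge, by joining $v$ to both ends of the missing edge. In a balanced orientation no net flow enters such a copy, and an Euler tour gives it a balanced orientation. So none of these steps affects whether a measurable balanced orientation exists.

Give each new vertex the measure of the hub, edge, or vertex it came from. The resulting graph $G_T$ is $2k$-regular and measure preserving. Its total measure is finite by \eqref{eq:growth}, and we normalize to get $\mu_T$. The data $\omega_n$ and $N_n$ can be computed from $t_1,\dots,t_n$, and everything else is defined explicitly from them. So the family is Borel.
\end{proof}

Following \cite{BHT2}, form a bipartite graph with the edges of $G_T$ on one side and $k$ copies of each vertex on the other, adjacent when they are incident. It is $2k$-regular and p.m.p., and it has a measurable perfect matching exactly when $G_T$ has a measurable balanced orientation. So we also obtain the following.

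\begin{cor}
For $k\geq2$, having a measurable perfect matching is a $\mathbf\Sigma^1_1$-complete property of $2k$-regular p.m.p.~graphs with a Borel bipartition.
\end{cor}

Bowen, Kun, and Sabok \cite{BKS} remark that a characterization of the bipartite p.m.p.~graphs with measurable perfect matchings appears to be out of reach. The corollary shows that there is no Borel one.

\end{document}
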